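\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof that a 3-periodic surface\\ can have connected chaotic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skripchenko proved that some $\mathbb Z^3$-periodic surface in $\mathbb R^3$ meets almost every plane of a suitable direction in a single curve. The result belongs to Novikov's problem on electron trajectories in a magnetic field. We give a short elementary proof with an explicit real-analytic surface. The Rips machine is replaced by one inequality between Lebesgue measures.
\end{abstract}

\section{Introduction}

By a \emph{triply periodic} surface we mean a surface $\widehat M\subset\mathbb R^3$ preserved by all integer translations. We write $M$ for its image in $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. In 1982 S.\,P.~Novikov \cite{Nov} asked how the sections of $\widehat M$ by the planes orthogonal to a vector $H$ behave at infinity. When $\widehat M$ is the Fermi surface of a metal, these curves describe the motion of electrons in the magnetic field $H$.

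In the typical case the answer is due to A.\,V.~Zorich \cite{Zor} and I.\,A.~Dynnikov \cite{Dyn97}: every regular unbounded component stays within a bounded distance of a straight line. Dynnikov \cite{Dyn97} also found the first sections of the following, quite different, kind.

\begin{definition}
A plane section of $\widehat M$ is \emph{chaotic} if one of its components projects onto a dense subset of a subsurface of $M$ of genus at least two.
\end{definition}

In \cite{Dyn08} Dynnikov conjectured that, in genus three, almost every chaotic section is a single curve. A.~Skripchenko \cite{Skr} proved that there is a pair $(\widehat M,H)$ for which almost every plane orthogonal to $H$ gives a section with exactly one component. Some other chaotic pairs give infinitely many components \cite{DS14,DS15}.

We prove Skripchenko's theorem in an explicit form. Let $\lambda\approx0.5437$ be the real root of $\lambda+\lambda^2+\lambda^3=1$, and put
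$$
H=(H_1,H_2,H_3)=(1,\;1+\lambda,\;1+\lambda+\lambda^2),\qquad
f(x)=\sum_{i=1}^3H_i\sin2\pi x_i .
$$

\begin{theorem}
The set $\widehat M=f^{-1}(0)$ is a smooth triply periodic surface. For almost every $t\in\mathbb R$, its section by the plane $\Pi_t=\{x:\langle H,x\rangle=t\}$ has exactly one connected component. Moreover, $M$ has genus three and these sections are chaotic.
\end{theorem}

\begin{remark}
Moving the origin to $(\frac14,\frac14,\frac14)$ turns $f$ into the even function $\sum H_i\cos2\pi x_i$. So the surface has the symmetry required of a Fermi surface, as does one of the two examples in \cite{Skr}.
\end{remark}

The proof in \cite{Skr} starts from a band complex of thin type, whose typical leaves are infinite trees by general theory. It finds a cycle of the Rips machine and compares the eigenvalues of two matrices to show that almost all these trees have one end. Dynnikov and Skripchenko \cite{DS14} later replaced this computation by a general theorem on self-similar complexes, which also rests on the Rips machine.

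We show instead that the two regions $\{f>0\}$ and $\{f<0\}$ of a typical plane are connected. This needs no information on thinness, minimality, trees or ends, and no smoothing of the surface. Beyond calculus and Lebesgue measure we use only the Jordan curve theorem and, to compute the genus, elementary Morse theory. Our example differs from those of \cite{Skr}, and we do not reprove the statements about ends in \cite{Skr,DS14}.

Several ingredients come from earlier work. R.~De~Leo and Dynnikov \cite{DD} showed that our direction $H$ is chaotic for the skew polyhedron $\{4,6\,|\,4\}$. The system of Section~2 and the picture of islands and bridges in Section~3 are used for that polyhedron in \cite{DS15}; see also \cite{DD}. The same system describes a discrete plane of critical thickness. This discrete plane is proved to be connected for zero intercept in \cite{BDJP,BJJP}, and a criterion for arbitrary intercept is given in \cite{DLV}. Our Lemma~\ref{scale} is one step of the fully subtractive algorithm used in those papers. Following finitely many differences under rescaling is a standard method for the boundary of the Rauzy fractal, where the growth rate of Remark~\ref{dim} also occurs \cite{IK}. A closely related phenomenon, tiling billiard trajectories that visit every tile, is studied by O.~Paris-Romaskevich \cite{PR} by means of renormalization and her solution of the Tree Conjecture. None of these results is assumed below. To our knowledge, the new points are the use of inequality \eqref{main} and the treatment of the trigonometric surface.

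In Section~2 we determine the typical orbits of one interval identification system. In Section~3 we show that these orbits govern the region $\{f>0\}$ of a plane. The theorem is deduced in Section~4.

\section{An Interval Identification System}

Put $L=(H_1+H_2+H_3)/2$. The definition of $\lambda$ gives
\begin{equation}\label{rel}
\lambda H_1=H_2-1,\qquad \lambda H_2=H_3-1,\qquad \lambda H_3=H_1=1 .
\end{equation}
Adding these we get $\lambda L+1=L$. Since $\frac12<\lambda<1$, it follows that
\begin{equation}\label{order}
1=H_1<H_2<H_3<2<L .
\end{equation}
The cubic defining $\lambda$ has no rational root, so $H_1,H_2,H_3$ are linearly independent over $\mathbb Q$. They generate the dense subgroup $\Lambda=\mathbb Z+\mathbb Z\lambda+\mathbb Z\lambda^2$ of $\mathbb R$.

\begin{definition}
For $x,y\in[0,L]$ we write $x\sim y$ if one can pass from $x$ to $y$ by finitely many steps $\pm H_1,\pm H_2,\pm H_3$ without leaving $[0,L]$. The classes of this equivalence relation are called \emph{orbits}.
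\end{definition}

In the language of \cite{Dyn08,Skr}, these are the orbits of the interval identification system with support $[0,L]$ and pairs $[0,L-H_i]\leftrightarrow[H_i,L]$. Since $H_1=1$, points of $[0,L]$ that differ by an integer are equivalent.

\begin{lemma}\label{scale}
If $x\sim y$, then $\lambda x\sim\lambda y$.
\end{lemma}

\begin{proof}
We may assume that $y=x+H_i$. If $i=3$, then $\lambda y=\lambda x+1$. If $i=1$ or $2$, then $\lambda y+1\le\lambda L+1=L$, and \eqref{rel} gives
$\lambda x\sim\lambda x+H_{i+1}=\lambda y+1\sim\lambda y$.
\end{proof}

The orbit of $x$ is contained in $x+\Lambda$. We show that it is usually as large as this allows.

\begin{proposition}\label{orbit}
For almost every $t\in\mathbb R$, the set $(t+\Lambda)\cap[0,L]$ is a single orbit.
\end{proposition}

\begin{proof}
For $d\ge0$ let
$$
B(d)=\{x:\ 0\le x\le x+d<1,\ \ x\not\sim x+d\}.
$$
This is a Borel set, because the starting points from which a given sequence of steps stays in $[0,L]$ form an interval. Let $m(d)\le1$ be its Lebesgue measure. Clearly $m(d)=0$ if $d=0$ or $d\ge1$. We claim that
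\begin{equation}\label{main}
m(\lambda d)\le2\lambda\,m(d)+\lambda\,m(|1-d|)\qquad\text{for all }d\ge0 .
\end{equation}

Suppose that $\lambda x\in B(\lambda d)$, and put $y=x+d$. Then $0\le x\le y<1/\lambda<2<L$, and $x\not\sim y$ by Lemma~\ref{scale}. There are three cases.
\begin{itemize}
\item If $y<1$, then $x\in B(d)$.
\item If $x\ge1$, then $x-1\in B(d)$.
\item If $x<1\le y$, then $x$ and $y-1$ are inequivalent points of $[0,1)$ at distance $|1-d|$. The smaller of them, $x+\min(0,d-1)$, lies in $B(|1-d|)$.
\end{itemize}
So $\lambda^{-1}B(\lambda d)$ is covered by two translates of $B(d)$ and one translate of $B(|1-d|)$. This proves \eqref{main}.

Put $\mu=m(\lambda^3)$. We apply \eqref{main} six times, using $1=\lambda+\lambda^2+\lambda^3$:
$$
\begin{array}{ll}
d=1: & m(\lambda)=0,\\[2pt]
d=1+\lambda: & m(\lambda+\lambda^2)\le\lambda\,m(\lambda)=0,\\[2pt]
d=\lambda+\lambda^2: & m(\lambda^2+\lambda^3)\le\lambda\,m(\lambda^3)=\lambda\mu,\\[2pt]
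d=\lambda: & m(\lambda^2)\le\lambda\,m(\lambda^2+\lambda^3)\le\lambda^2\mu,\\[2pt]
d=1+\lambda^2: & m(\lambda+\lambda^3)\le\lambda\,m(\lambda^2)\le\lambda^3\mu,\\[2pt]
d=\lambda^2: & \mu\le2\lambda\,m(\lambda^2)+\lambda\,m(\lambda+\lambda^3)\le(2\lambda^3+\lambda^4)\mu .
\end{array}
$$
But $2\lambda^3+\lambda^4<\lambda+\lambda^2+\lambda^3=1$. Hence $\mu=0$, and all six measures vanish. In particular, $m(d)=m(1-d)=0$ for $d=\lambda$ and for $d=\lambda^2$.

For these $d$, the fractional parts $\{t\}$ and $\{t+d\}$ are at distance $d$ or $1-d$. Therefore $\{t\}\sim\{t+\lambda\}$ and $\{t\}\sim\{t+\lambda^2\}$ for all $t$ outside a null set $N$. The set $N+\Lambda$ is also null. If $t\notin N+\Lambda$, these two relations hold at every point of $t+\Lambda$, so the fractional parts of all points of $t+\Lambda$ are equivalent. Finally, each point of $[0,L]$ is equivalent to its fractional part.
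\end{proof}

\section{Plane Sections of the Surface}

Throughout this section we assume that $2t\notin\Lambda$. Equivalently, $\Pi_t$ contains no point of $\frac12\mathbb Z^3$. We study the region
$$
P_t=\{x\in\Pi_t:\ f(x)>0\}.
$$

We call $x\in\Pi_t$ \emph{critical} if it is a critical point of $f|_{\Pi_t}$, that is, if $\nabla f(x)$ is a multiple of $H$. Since the coefficients of $f$ are the coordinates of $H$, this condition reads
$$
\cos2\pi x_1=\cos2\pi x_2=\cos2\pi x_3 .
$$
So a critical point has the form
\begin{equation}\label{crit}
x=n+u(\varepsilon_1,\varepsilon_2,\varepsilon_3),\qquad n\in\mathbb Z^3,\quad \varepsilon_i=\pm1,\quad 0<u<\tfrac12,
\end{equation}
and there $f(x)=(\varepsilon_1H_1+\varepsilon_2H_2+\varepsilon_3H_3)\sin2\pi u$. By \eqref{order}, each $H_i$ is less than the sum of the other two. Hence \emph{at a critical point $f$ is nonzero and has the sign of the majority of the $\varepsilon_i$}.

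\begin{lemma}\label{ascent}
Every point of $P_t$ can be joined within $P_t$ to a critical point.
\end{lemma}

\begin{proof}
Consider first $g(p,q)=a\sin2\pi p+b\sin2\pi q$, where $a+b\ne0$, on a line $ap+bq=\mathrm{const}$. Its derivative along the vector $(b,-a)$ is
$$
2\pi ab\,(\cos2\pi p-\cos2\pi q).
$$
The bracket vanishes whenever $p-q\in\mathbb Z$. Since $p-q$ changes at the constant rate $a+b$, the bracket has zeros on both sides of any starting point. Between neighbouring zeros $g$ isotone in one direction, either nondecreasing or nonincreasing. So we can move along the line, without decreasing $g$, to a point where $\cos2\pi p=\cos2\pi q$.

Given $x\in P_t$, apply this move to $(p,q)=(x_2,x_3)$ and $(a,b)=(H_2,H_3)$, keeping $x_1$ fixed. We reach a point where $x_3=\varepsilon x_2+k$, with $\varepsilon=\pm1$ and $k\in\mathbb Z$. As long as this relation is maintained,
\begin{align*}
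f(x)&=H_1\sin2\pi x_1+(H_2+\varepsilon H_3)\sin2\pi x_2,\\
\langle H,x\rangle&=H_1x_1+(H_2+\varepsilon H_3)x_2+kH_3 .
\end{align*}
Now apply the move to $(p,q)=(x_1,x_2)$ and $(a,b)=(H_1,H_2+\varepsilon H_3)$, for which $a+b>0$. This makes all three cosines equal. Neither move leaves $\Pi_t$ or decreases $f$.
\end{proof}

For $n\in\mathbb Z^3$ put
$$
t_n=t-\langle H,n\rangle,\qquad Q_n=\Pi_t\cap\bigl(n+[0,\tfrac12]^3\bigr).
$$
The convex set $Q_n$ is nonempty exactly when $t_n\in[0,L]$, and then we call it an \emph{island}. On the cube $n+[0,\frac12]^3$ the three sines are nonnegative, and they vanish together only at the vertices. So every island lies in $P_t$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$.

\begin{lemma}\label{bridge}
Suppose that $Q_n$ and $Q_{n+e_i}$ are islands. Consider the points $x\in\Pi_t$ for which the $i$-th coordinate of $x-n$ is a number $p\in[\frac12,1]$ and the other two have a common value $q$. These points form a segment in $P_t$ joining the two islands.
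\end{lemma}

We call this segment a \emph{bridge}.

\begin{proof}
Put $a=H_i$ and $b=2L-H_i>a$. The points in question form the segment given by $ap+bq=t_n$, and on it $f=a\sin2\pi p+b\sin2\pi q$. By hypothesis $a\le t_n\le(a+b)/2$, and both inequalities are strict because $2t\notin\Lambda$. They can be rewritten as
$$
bq>a(1-p),\qquad b(\tfrac12-q)>a(p-\tfrac12).
$$
Thus $0<q<\frac12$, so the ends $p=\frac12$ and $p=1$ lie in $Q_n$ and $Q_{n+e_i}$. Moreover, the numbers $p^*=\min(1-p,\,p-\frac12)$ and $q^*=\min(q,\,\frac12-q)$ belong to $[0,\frac14]$ and satisfy $q^*>\frac ab\,p^*$. The sine is increasing and concave on $[0,\frac\pi2]$, and $\frac ab<1$. Hence
$$
b\sin2\pi q=b\sin2\pi q^*>b\sin\bigl(2\pi\tfrac ab\,p^*\bigr)\ge a\sin2\pi p^*=-a\sin2\pi p,
$$
that is, $f>0$.
\end{proof}

\begin{proposition}\label{region}
If $2t\notin\Lambda$ and $(t+\Lambda)\cap[0,L]$ is a single orbit, then $P_t$ is nonempty and connected.
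\end{proposition}

\begin{proof}
The map $n\mapsto t_n$ is a bijection from $\mathbb Z^3$ to $t+\Lambda$. It matches the islands with the points of the nonempty set $(t+\Lambda)\cap[0,L]$, and the steps $\pm e_i$ with the steps $\mp H_i$. By Lemma~\ref{bridge}, all islands and bridges therefore lie in one component of $P_t$.

In view of Lemma~\ref{ascent}, it remains to show that every critical point $x\in P_t$ lies on an island or a bridge. Write $x$ as in \eqref{crit}. Since $f(x)>0$, at most one $\varepsilon_i$ is negative. If none is, then $x\in Q_n$. If $\varepsilon_i=-1$, put $n'=n-e_i$. The $i$-th coordinate of $x-n'$ is $1-u$ and the other two equal $u$, so
$$
t_{n'}=H_i+2u(L-H_i)\in(H_i,L).
$$
Hence $Q_{n'}$ and $Q_{n'+e_i}$ are islands, and $x$ lies on the bridge between them.
\end{proof}

\section{Main Result}

\begin{proof}[Proof of the Theorem]
\emph{The surface.} The function $f$ has eight critical points on $\mathbb T^3$, namely $(\pm\frac14,\pm\frac14,\pm\frac14)$. They are nondegenerate, with values $\pm H_1\pm H_2\pm H_3\ne0$. So $\widehat M$ is a smooth, indeed real-analytic, triply periodic surface. The critical points with $f<0$ are the minimum and the three points of index one. Hence $\{f\le0\}\subset\mathbb T^3$ is a ball with three 1-handles, and its boundary $M$ has genus three.

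\emph{Connectedness.} By Propositions~\ref{orbit} and~\ref{region}, for almost every $t$ we have $2t\notin\Lambda$, and both $P_t$ and $P_{-t}$ are nonempty and connected. Fix such a $t$ and let $C=\Pi_t\cap\widehat M$. Since $f$ is odd, the regions of $\Pi_t$ where $f>0$ and $f<0$ are
$$
U_+=P_t\qquad\text{and}\qquad U_-=-P_{-t}.
$$
Both are nonempty and connected, and in particular $C\ne\varnothing$. We saw in Section~3 that $f|_{\Pi_t}$ has no critical point on $C$. So $C$ is a smooth one-dimensional submanifold, closed in $\Pi_t$, and each of its points lies in the closures of both $U_+$ and $U_-$.

Let $\gamma$ be a component of $C$. It is a circle or a properly embedded line. By the Jordan curve theorem on the sphere $\Pi_t\cup\{\infty\}$, the open set $\Pi_t\setminus\gamma$ has two components. Each of them meets $U_+\cup U_-$, since $C$ is nowhere dense. As $U_+$ and $U_-$ are connected, they lie in different components. A point in the closures of both must then belong to $\gamma$. Hence $C=\gamma$.

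\emph{Chaoticity.} The union of the integer translates of $C$ is the set of $x\in\widehat M$ with $\langle H,x\rangle\in t+\Lambda$. It is dense in $\widehat M$, because $\Lambda$ is dense in $\mathbb R$ and, by the computation at the start of Section~3, $\widehat M$ is transverse to the planes $\Pi_s$ outside the discrete set $\frac12\mathbb Z^3$. So the projection of the curve $C$ is dense in the genus three surface $M$.
\end{proof}

\begin{remark}\label{dim}
The same proof bounds the size of the exceptional set. In Proposition~\ref{orbit}, replace Lebesgue measure by the $s$-dimensional Hausdorff content, a translation invariant outer measure that is finite on bounded sets. The coefficients $2\lambda$ and $\lambda$ in \eqref{main} become $2\lambda^s$ and $\lambda^s$, and we again get $\mu=0$ whenever $2\lambda^{3s}+\lambda^{4s}<1$. So the set of $t$ for which the section is disconnected has Hausdorff dimension at most $\log\rho/\log(1/\lambda)\approx0.547$, where $\rho$ is the positive root of $\rho^4=2\rho+1$.
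\end{remark}

\begin{thebibliography}{99}

\bibitem{BDJP} V.~Berth\'e, E.~Domenjoud, D.~Jamet, X.~Proven\c cal, \emph{Fully subtractive algorithm, Tribonacci numeration and connectedness of discrete planes}, hal-01262173.

\bibitem{BJJP} V.~Berth\'e, D.~Jamet, T.~Jolivet, X.~Proven\c cal, \emph{Critical connectedness of thin arithmetical discrete planes}, arXiv:1312.7820.

\bibitem{DD} R.~De~Leo, I.\,A.~Dynnikov, \emph{Geometry of plane sections of the infinite regular skew polyhedron $\{4,6\,|\,4\}$}, Geom. Dedicata 138 (2009); arXiv:0804.1668.

\bibitem{DLV} E.~Domenjoud, B.~Laboureix, L.~Vuillon, \emph{Facet connectedness of arithmetic discrete hyperplanes with non-zero shift}, Discrete Geometry for Computer Imagery (DGCI 2019); hal-02316870.

\bibitem{Dyn97} I.\,A.~Dynnikov, \emph{Semiclassical motion of the electron. A proof of the Novikov conjecture in general position and counterexamples}, Amer. Math. Soc. Transl. Ser.~2, 179 (1997), 45--73.

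\bibitem{Dyn08} I.\,A.~Dynnikov, \emph{Interval identification systems and plane sections of 3-periodic surfaces}, Proc. Steklov Inst. Math. 263 (2008), 65--77.

\bibitem{DS14} I.~Dynnikov, A.~Skripchenko, \emph{On typical leaves of a measured foliated 2-complex of thin type}, arXiv:1309.4884.

\bibitem{DS15} I.~Dynnikov, A.~Skripchenko, \emph{Symmetric band complexes of thin type and chaotic sections which are not quite chaotic}, Trans. Moscow Math. Soc. 76 (2015); arXiv:1501.06866.

\bibitem{IK} S.~Ito, M.~Kimura, \emph{On Rauzy fractal}, Japan J. Indust. Appl. Math. 8 (1991), 461--486.

\bibitem{Nov} S.\,P.~Novikov, \emph{The Hamiltonian formalism and a many-valued analogue of Morse theory}, Russian Math. Surveys 37:5 (1982), 1--56.

\bibitem{PR} O.~Paris-Romaskevich, \emph{Trees and flowers on a billiard table}, arXiv:1907.01178.

\bibitem{Skr} A.~Skripchenko, \emph{On connectedness of chaotic sections of some 3-periodic surfaces}, Ann. Global Anal. Geom. 43 (2013); arXiv:1112.5870.

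\bibitem{Zor} A.\,V.~Zorich, \emph{A problem of Novikov on the semiclassical motion of an electron in a uniform almost rational magnetic field}, Russian Math. Surveys 39:5 (1984), 287--288.

\end{thebibliography}

\end{document}
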